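\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{problem}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\X}{\mathcal{X}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Mod}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title{Horocycle processes can be identified by finite observation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An isomorphism invariant of stationary processes is finitely observable if it can be estimated consistently from initial segments of one sample path. Ornstein and Weiss showed that for the class of all ergodic processes every such invariant is a function of entropy, and Gutman and Hochman found the same behaviour in many smaller classes. We exhibit a natural infinite-dimensional class of zero entropy systems in which everything is observable. A sample path of an unknown generating partition, for the horocycle flow of an unknown closed surface of variable negative curvature and given genus, determines the surface up to scale by means of a single observation scheme. If the genus is not given, the commensurability class of the surface is finitely observable, and every finitely observable invariant is a function of it. The proofs rest on a stable form of the rigidity theorems of Ratner and of Feldman and Ornstein: a horocycle flow which can be tracked with small mean error by another system is a factor of that system, and a factor map between horocycle flows forces a Riemannian covering.
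\end{abstract}

\maketitle

\section{Introduction}

Suppose that an ergodic measure preserving system $\X$ is hidden from us, and that we are shown, one symbol at a time, the itinerary $x_1,x_2,\ldots$ of a typical point with respect to a finite generating partition. The partition is hidden as well. Can we find out which system we are looking at? We use the formulation of Ornstein and Weiss \cite{OW07} and Gutman and Hochman \cite{GH}.

\begin{defn}
An \emph{observation scheme} with values in a metric space $\Delta$ is a sequence of maps $s_n:\N^n\to\Delta$. Let $\mathcal C$ be a class of ergodic processes, each taking finitely many values in $\N$. A function $J:\mathcal C\to\Delta$ is \emph{finitely observable} if there is a scheme such that, for each process in $\mathcal C$, the variables $s_n(x_1\ldots x_n)$ tend in probability to the value of $J$ at that process.
\end{defn}

\begin{defn}
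A process \emph{arises} from $\X$ if it is defined by a finite generating partition of $\X$. A class of systems is identified with the class of all processes arising from them. A function on such a class is an \emph{invariant} if it depends only on the isomorphism type of the system, and is \emph{complete} if it also determines this type.
\end{defn}

Entropy is finitely observable, so a Bernoulli shift can be identified by observation. Beyond this the theory has been negative. By \cite{OW07}, a finitely observable invariant of all ergodic processes is a function of entropy. The main theorem of \cite{GH} says that no observable invariant separates a system from an extension with the same entropy. As a consequence nothing at all is observable for Kronecker systems, or for zero entropy mixing systems. Ornstein and Weiss asked whether the irrational rotations, which have a very simple classification, can be identified by observation, and it was shown in \cite{GH} that they cannot.

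Behind that question lies a more general one. Apart from the Bernoulli shifts, is there any natural continuous family of systems with a complete finitely observable invariant? We show that there is, and that the family can even be infinite-dimensional.

By a \emph{surface} we mean a closed connected oriented surface with a smooth Riemannian metric of negative, possibly variable, curvature. We always rescale the metric so that the geodesic flow $g_t$ has topological entropy $1$. The unit tangent bundle carries a continuous flow $h_s$ along the unstable horocycles with $g_th_s=h_{e^ts}g_t$, and this flow is uniquely ergodic \cite{Ma75}. We call $h_1$, with its invariant measure, the \emph{horocycle map} of the surface. All the maps $h_s$, $s>0$, are isomorphic, and they have entropy zero. In constant curvature $h_s$ is the classical horocycle flow. Let $\Mod_p$ be the space of surfaces of genus $p$ up to orientation preserving isometry, metrized by comparing the lengths of closed geodesics (Section \ref{sec:lengths}).

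\begin{thmA}
Fix $p\ge2$. On the class of horocycle maps of surfaces of genus $p$, the surface itself, as a point of $\Mod_p$, is a complete isomorphism invariant and is finitely observable. The scheme can be chosen to converge almost surely.
\end{thmA}

The geodesic flows of the same surfaces behave in the opposite way. With their measures of maximal entropy they are Bernoulli \cite{Ra74}, hence all isomorphic.

The genus has to be prescribed in Theorem A, because a finite cover gives a zero entropy extension, to which \cite{GH} applies. This turns out to be the only obstruction. Call two surfaces \emph{commensurable} if they have a common finite cover. Here and below, covers are locally isometric and preserve orientation.

\begin{thmB}
On the class of horocycle maps of all surfaces there is a finitely observable invariant $J$ which takes equal values on two surfaces if and only if they are commensurable. Every finitely observable invariant of this class is a function of $J$.
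\end{thmB}

So for horocycle maps commensurability plays the part that entropy plays for general processes.

A classification up to isomorphism is not enough to prove such results, as the rotations show. An observer can only ever check that a model fits the data approximately, so we need a rigidity theorem which tolerates errors.

\begin{thmC}
Let $\X$ be the horocycle map of a surface, acting on the unit tangent bundle $(M,d)$.
\begin{enumerate}
\item There is $r>0$ with the following property. If an ergodic system $\mathcal Z$ has a joining $\lambda$ with $\X$ such that $\int d(f(z),x)\,d\lambda(z,x)<r$ for some measurable function $f$, then $\X$ is a factor of $\mathcal Z$.
\item $\X$ is a factor of the horocycle map of a second surface if and only if the second surface covers the first.
\end{enumerate}
\end{thmC}

In constant curvature Theorem C follows from Ratner's work on isomorphisms and joinings \cite{Ra82,Ra83}. In variable curvature, Feldman and Ornstein \cite{FO} proved that isomorphic horocycle flows have conjugate geodesic flows, and by Otal \cite{Ot90} and Croke \cite{Cr} the surfaces are then isometric. Thus the completeness of the invariant in Theorem A is essentially known. Our contribution to the rigidity theory is the treatment of factors and approximate factors in variable curvature, with constants that are uniform over compact sets of metrics. To our knowledge the statements about observability are new even for hyperbolic surfaces.

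Section 2 collects the geometric background. Theorem C is proved in Section 3. In Section 4 we construct the observation scheme and deduce Theorems A and B. Section 5 contains some remarks and questions.

\section{Preliminaries}

For Anosov flows we refer to \cite{KH}, and for conformal densities and horocycles to \cite{Ro}.

\subsection{Extensions}
We need the following result only for the last sentence of Theorem B and for a remark in Section 5.

\begin{thm}[Gutman--Hochman \cite{GH}]\label{thm:GH}
Let $\mathcal Y$ be a factor of $\X$, where both systems are aperiodic and ergodic and have the same finite entropy. A finitely observable invariant of a class containing both systems takes the same value on them.
\end{thm}

\subsection{Horocycle flows}
Let $\Sigma$ be a closed oriented smooth surface of genus at least two, with fundamental group $\Gamma$ and universal cover $\widetilde\Sigma$. Compactness arguments will force us to use metrics of finite smoothness. Let $\G(\Sigma)$ be the set of $C^3$ metrics of negative curvature and topological entropy $1$, with the $C^3$ topology. Each smooth metric in $\G(\Sigma)$ belongs to one of the compact sets $L_1(\Sigma)\subseteq L_2(\Sigma)\subseteq\cdots$, where $L_i(\Sigma)$ is the closure of the set of smooth $\theta\in\G(\Sigma)$ with $C^4$ norm at most $i$, curvature at most $-1/i$, and $\theta\ge\theta_0/i$. Here $\theta_0$ is a fixed background metric.

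We identify all the unit tangent bundles with the bundle $M$ of tangent directions, on which we fix a Riemannian distance $d$. The circle at infinity $\partial$ is the Gromov boundary of $\Gamma$, and does not depend on the metric. A unit vector $w$ on $\widetilde\Sigma$ has a foot point $\pi w$ and endpoints $w^\pm\in\partial$.

Fix $o\in\widetilde\Sigma$ and $\theta\in\G(\Sigma)$, and let $b_\xi(q,o)=\lim_{z\to\xi}(\operatorname{dist}(q,z)-\operatorname{dist}(o,z))$ be the Busemann function. There is a unique probability measure $\nu$ on $\partial$ with $d\gamma_*\nu/d\nu(\xi)=e^{-b_\xi(\gamma o,o)}$ for all $\gamma\in\Gamma$. It has full support and no atoms. The \emph{Margulis length} on an unstable horocycle is the measure
\begin{equation}\label{eq:marg}
e^{-b_{w^+}(\pi w,o)}\,d\nu(w^+).
\end{equation}
Let $h_s$ move a vector by Margulis length $s$ along its unstable horocycle, so that $w^+$ turns counterclockwise when $s>0$. Reversing vectors gives in the same way a flow $k_u$ along the stable horocycles. Both flows descend to $M$, and
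\begin{equation}\label{eq:comm}
g_th_s=h_{e^ts}g_t,\qquad g_tk_u=k_{e^{-t}u}g_t .
\end{equation}
Endpoints and Busemann functions depend continuously on $\theta$. By uniqueness so does $\nu$. Since $\nu$ has full support and no atoms, $h_sx$ and $k_ux$ are jointly continuous in $\theta$, the time and $x$.

The flow $h$ has no periodic orbits, and has a unique invariant probability measure $m$ \cite{Ma75}. This is the measure of maximal entropy of $g$; it has full support and is ergodic for $g$. By \eqref{eq:comm}, one nonzero eigenvalue of $h$ would produce uncountably many, so $h$ is weakly mixing and $h_1$ is ergodic. In fact $h_1$ is uniquely ergodic: if $m_1$ is $h_1$-invariant then $\int_0^1(h_s)_*m_1\,ds=m$, and as $m$ is ergodic for $h_1$ this gives $m_1=m$. We write
\[
\X_\theta=(M,m,h_1).
\]
By \eqref{eq:comm}, changing the normalization of $\nu$ does not change the isomorphism type of $\X_\theta$. It follows that a finite cover of surfaces induces a factor map of horocycle maps.

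\subsection{Local structure}
Put $B_\varepsilon(x)=\{h_ag_bk_ux:|a|,|b|,|u|\le\varepsilon\}$. A dot denotes the derivative with respect to $s$. The letter $C$ denotes constants which may change from line to line.

\begin{lem}\label{lem:local}
Let $L\subseteq\G(\Sigma)$ be compact. There are $0<\delta<\frac12$, $C\geq1$ and $0<\alpha\le1\le\beta$ such that the following hold for all $\theta\in L$ and $x\in M$.
\begin{enumerate}
\item For $\varepsilon\le1$, the set $B_\varepsilon(x)$ lies between the balls about $x$ of radii $C^{-1}\varepsilon^\beta$ and $C\varepsilon^\alpha$.
\item If $h_ag_bk_ux=h_{a_1}g_{b_1}k_{u_1}x$, where $|b|,|b_1|\le\delta$ and
\[
\max(|a|,|a_1|)\cdot\max(|u|,|u_1|)\le\delta^2,
\]
then $(a,b,u)=(a_1,b_1,u_1)$.
\item For each $u$ there are continuous functions $\sigma,\tau,v$ on $\{s:|us|\le\delta^2\}$, with $\sigma(0)=\tau(0)=0$, such that
\begin{equation}\label{eq:slide}
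h_{\sigma(s)}k_ux=g_{\tau(s)}k_{v(s)}h_sx,\qquad \dot\sigma=e^\tau,\qquad |v|\le2|u|.
\end{equation}
The function $\tau$ is monotone, and
\begin{equation}\label{eq:holder}
C^{-1}|u(s_1-s_2)|^\beta\le|\tau(s_1)-\tau(s_2)|\le C|u(s_1-s_2)|^\alpha .
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Choose $\alpha,\beta$ so that all the curvatures lie in $[-\beta^2,-\alpha^2]$. By compactness, horocyclic arcs of Margulis length $1$ have Riemannian length bounded above and below. For $t\ge0$ the map $g_t$ multiplies the Margulis length of an unstable arc by $e^t$, and its Riemannian length by a factor between $C^{-1}e^{\alpha t}$ and $Ce^{\beta t}$. Hence an arc of Margulis length $l\le1$ has Riemannian length between $C^{-1}l^\beta$ and $Cl^\alpha$. The same is true of stable arcs.

The two horocycle foliations and the flow direction are uniformly transverse. The local product structure therefore gives (1). It also gives (2) when all six parameters are at most $\delta$, and the first identity in \eqref{eq:slide} when $|u|,|s|\le\delta$. Conjugation by $g_t$ multiplies the parameter of $h$ by $e^t$, multiplies that of $k$ by $e^{-t}$, and leaves that of $g$ alone. This gives the general cases.

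On the universal cover the vectors $h_sx$ and $h_{\sigma(s)}k_ux$ have the same forward endpoint, and their Busemann functions at this endpoint differ by $\tau(s)$. So \eqref{eq:marg} yields $\dot\sigma=e^\tau$. The same argument for backward endpoints yields $\partial v/\partial u=e^\tau$. Thus $|u|/2\le|v|\le2|u|$ if $\delta$ is small.

The difference $\tau(s_1)-\tau(s_2)$ is the cross ratio of the points $x^-$, $(k_ux)^-$, $(h_{s_1}x)^+$, $(h_{s_2}x)^+$. By \cite{Ot92} it equals the signed symplectic area of the rectangle of geodesics that run from the arc between the first two points to the arc between the last two. In particular $\tau$ is monotone. To estimate the area, move along the geodesic flow until both sides of the rectangle have Margulis length comparable to $l=|u(s_1-s_2)|^{1/2}$. By the two derivative formulas, the rectangle contains all geodesics through some set $B_{l/C}(y)$, and each of its geodesics meets $B_{Cl}(y)$. By (1) its area lies between $C^{-1}l^{2\beta}$ and $Cl^{2\alpha}$.
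\end{proof}

Combining \eqref{eq:comm} and \eqref{eq:slide} we obtain the formula on which Section 3 is based. If $y=h_ag_bk_ux$, $|us|\le\delta^2$ and $\zeta\in\R$, then
\begin{equation}\label{eq:shear}
h_\zeta y=h_{\zeta+a-e^b\sigma(s)}\,g_{b+\tau(s)}\,k_{v(s)}\,h_sx .
\end{equation}
Taking $\zeta=s$, we see that points whose distance is a large negative power of $T$ stay close up to time $T$. Hence $\X_\theta$ has entropy zero.

\subsection{Lengths of closed geodesics}\label{sec:lengths}
For $\gamma\in\Gamma\setminus\{1\}$ let $\ell_\theta(\gamma)$ be the length of the closed geodesic in the free homotopy class of $\gamma$. We have $\ell_\theta(\gamma^n)=|n|\ell_\theta(\gamma)$, so $\ell_\theta$ is determined by its restriction to any subgroup of finite index.

\begin{thm}[Otal \cite{Ot90}, Croke \cite{Cr}]\label{thm:otal}
If $\theta,\theta'\in\G(\Sigma)$ are smooth and $\ell_\theta=\ell_{\theta'}$, then they are isometric by a diffeomorphism isotopic to the identity.
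\end{thm}

We use freely that isomorphisms of surface groups are induced by diffeomorphisms. We also use that, for given $\theta$ and $C$, only finitely many outer automorphisms $\varphi$ of $\Gamma$ satisfy $\ell_\theta\circ\varphi\le C\ell_\theta$. These facts and Theorem \ref{thm:otal} show that
\[
D(\theta,\theta')=\inf_\varphi\ \sup_{\gamma\neq 1}\ \Bigl|\log\frac{\ell_\theta(\varphi\gamma)}{\ell_{\theta'}(\gamma)}\Bigr|,
\]
where $\varphi$ runs over the orientation preserving automorphisms, is a metric on $\Mod_p$. Uniform convergence of Riemannian metrics implies uniform convergence of the ratios of lengths, so $(\Mod_p,D)$ is separable. Let $\Mod$ be the disjoint union of the spaces $\Mod_p$.

\begin{lem}\label{lem:extend}
Let $\theta\in\G(\Sigma)$ be smooth and let $\Lambda\le\Gamma$ have finite index. Suppose that $\Lambda$ is also a normal subgroup of finite index in the fundamental group $\Gamma_1$ of a closed oriented surface $\Sigma_1$, compatibly with the orientations. Suppose that conjugation by $\Gamma_1$ preserves $\ell_\theta|_\Lambda$. Then the action of $\Lambda$ on $(\widetilde\Sigma,\theta)$ extends to a free discrete action of $\Gamma_1$ by orientation preserving isometries. In particular there is a smooth $\theta_1\in\G(\Sigma_1)$, commensurable with $\theta$, such that $\ell_{\theta_1}=\ell_\theta$ on $\Lambda$.
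\end{lem}

\begin{proof}
Let $\gamma\in\Gamma_1$. By Theorem \ref{thm:otal} for $\widetilde\Sigma/\Lambda$, conjugation by $\gamma$ on $\Lambda$ is induced by an orientation preserving isometry of $\widetilde\Sigma$. This isometry is unique, since only the identity centralizes $\Lambda$. We obtain an action of $\Gamma_1$ extending that of $\Lambda$. It is faithful because $\Lambda$ has trivial centralizer in $\Gamma_1$, discrete because $\Lambda$ has finite index, and free because $\Gamma_1$ has no torsion.
\end{proof}

\section{Approximate factors of horocycle maps}

In this section we prove the two halves of Theorem C, in the following more precise form. Primed symbols refer to a second surface.

\begin{thm}\label{thm:approx}
For each compact $L\subseteq\G(\Sigma)$ there is $r(L)>0$ with the following property. Let $\theta\in L$, let $\mathcal Z=(Z,\mu,S)$ be ergodic, and let $\lambda$ be a joining of $\mathcal Z$ and $\X_\theta$. If
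\[
\int d(f(z),x)\,d\lambda(z,x)<r(L)
\]
for some measurable $f:Z\to M$, then $\X_\theta$ is a factor of $\mathcal Z$.
\end{thm}

\begin{thm}\label{thm:factor}
Let $\theta\in\G(\Sigma)$ and $\theta'\in\G(\Sigma')$, and suppose that $\X_\theta$ is a factor of $\X_{\theta'}$. Then there is an orientation preserving isomorphism $\varphi$ of $\Gamma'$ onto a subgroup of finite index in $\Gamma$, such that $\ell_\theta\circ\varphi=\ell_{\theta'}$.
\end{thm}

For smooth metrics, Theorem \ref{thm:otal} turns the last conclusion into the statement that $\theta'$ covers $\theta$. So these two theorems imply Theorem C.

The underlying mechanism is Ratner's \cite{Ra82}, and was carried over to variable curvature in \cite{FO}. Two nearby horocycles slide along each other long before they move apart, so synchronized closeness occupies only a small part of each encounter. In constant curvature the sliding is given by a rational function. Here we have only \eqref{eq:holder}, whose two exponents differ. We therefore sort the encounters by their transverse distance, and bound the contribution of each dyadic scale. The bounds are summable at both ends of the range of scales, even when one of the orbits is run at a slowly varying speed. This lets us derive both theorems from one estimate.

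\begin{lem}\label{lem:main}
Let $L$ and $\beta$ be as in Lemma \ref{lem:local}, let $\eta=1/(1+\beta)$, and let $0<\kappa\le1$. There are $\varepsilon_0,C>0$ such that the following holds for all $\theta\in L$, $x,y\in M$, $0<\varepsilon\le\varepsilon_0$, $T,\rho>0$ and $0<Q\le\infty$. Let $\zeta:[0,T]\to\R$ be $C^1$, with
\[
|\dot\zeta|\le2,\qquad|\dot\zeta(s_1)-\dot\zeta(s_2)|\le(|s_1-s_2|/Q)^\kappa .
\]
Let $E$ be the set of $s\in[0,T]$ for which
\begin{equation}\label{eq:match}
h_{\zeta(s)}y=h_ag_bk_uh_sx\quad\text{with}\quad|a|,|b|\le\varepsilon,\quad\rho<|u|\le\varepsilon .
\end{equation}
Then the Lebesgue measure of $E$ satisfies
\[
|E|\le C\,(T+\rho^{-1})\bigl(\varepsilon^\eta+(\rho Q)^{-\kappa/\beta}\bigr).
\]
\end{lem}

\begin{proof}
Choose $c>0$ so that $10c\le\delta^2$ and so that $|us|\le c$ implies $|\tau(s)|\le\delta/2$. Choose $\varepsilon_0\le\delta/2$ with $2\varepsilon_0^2\le c$. For $R$ a power of $2$, let $E_R$ be the set of $s\in E$ for which $1/(2R)<|u|\le1/R$ in \eqref{eq:match}. This set is empty unless
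\begin{equation}\label{eq:range}
1/(2\varepsilon)<R<1/\rho .
\end{equation}

Fix such an $R$, and an interval $I\subseteq[0,T]$ of length at most $cR$ which meets $E_R$. After moving the origins of the two orbits we may assume that $0\in I\cap E_R$ and $\zeta(0)=0$. Write $y=h_{a_0}g_{b_0}k_{u_0}x$ as in \eqref{eq:match}, and let $\sigma,\tau,v$ be the functions associated with $x$ and $u_0$. For $s\in I$, formula \eqref{eq:shear} reads
\[
h_{\zeta(s)}y=h_{A(s)}g_{b_0+\tau(s)}k_{v(s)}h_sx,\qquad A(s)=\zeta(s)+a_0-e^{b_0}\sigma(s).
\]
Here $|b_0+\tau|\le\delta$ and $|v|\le2/R$. Also $|A|\le5cR$, since $\varepsilon\le cR$. If $s\in I\cap E_R$, then by Lemma \ref{lem:local}(2) this representation coincides with the one in \eqref{eq:match}. Therefore
\[
|A(s)|\le\varepsilon\qquad\text{for all }s\in I\cap E_R .
\]

Suppose that $|I\cap E_R|=3l>0$, and choose $s_1<s_2<s_3$ in $I\cap E_R$ with both gaps at least $l$. For each term in the identity
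\[
\dot A=\dot\zeta-e^{b_0+\tau}
\]
we compare its mean values on $[s_1,s_2]$ and on $[s_2,s_3]$. For $\dot A$ the two means differ by at most $4\varepsilon/l$. For $\dot\zeta$ they differ by at most $(R/Q)^\kappa$. For $e^{b_0+\tau}$ they differ by at least $C^{-1}(l/R)^\beta$. Indeed this function is monotone, and by \eqref{eq:holder} it differs from its value at $s_2$ by at least that order of magnitude on the right half of $[s_2,s_3]$. Hence $(l/R)^\beta\le C(l^{-1}+(R/Q)^\kappa)$, which gives
\[
|I\cap E_R|\le CR\bigl(R^{-\eta}+(R/Q)^{\kappa/\beta}\bigr).
\]
Covering $[0,T]$ by at most $1+T/(cR)$ such intervals, we get
\[
|E_R|\le C(T+R)\bigl(R^{-\eta}+(R/Q)^{\kappa/\beta}\bigr).
\]
Now sum the two geometric series over the range \eqref{eq:range}.
\end{proof}

Let $N=\{(x,h_ax):x\in M,\ |a|\le1\}$. This set is invariant under the flow $h_s\times h_s$.

\begin{cor}\label{cor:isolated}
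For each compact $L$ there is $r_0>0$ such that, for every $\theta\in L$ and every $(h_1\times h_1)$-invariant probability measure $\lambda$ on $M\times M$,
\[
\lambda\bigl(\{(x,y):d(x,y)<r_0\}\setminus N\bigr)\le\tfrac1{10}.
\]
\end{cor}

\begin{proof}
The measure $\bar\lambda=\int_0^1(h_s\times h_s)_*\lambda\,ds$ is invariant under the flow. Consider the pairs with $y=h_ag_bk_ux$ and $|a|,|b|,|u|\le\varepsilon$. Apply Lemma \ref{lem:main} with $\zeta(s)=s$ and $Q=\infty$, integrate with respect to $\bar\lambda$, and let first $T\to\infty$ and then $\rho\to0$. This shows that the pairs with $u\ne0$ have measure at most $C\varepsilon^\eta$.

If $u=0$ and $b\neq0$, then $h_sy=h_{a+(1-e^b)s}g_bh_sx$. By Lemma \ref{lem:local}(2), such a pair does not return to the set of pairs of this kind when $s$ is large. By Poincar\'e recurrence this set is null. The remaining pairs belong to $N$.

Fix $\varepsilon$ with $C\varepsilon^\eta\le\frac1{10}$. By uniform continuity and Lemma \ref{lem:local}(1), there is $r_0$ such that $d(x,y)<r_0$ implies $h_sy\in B_\varepsilon(h_sx)$ for all $s\in[0,1]$ and $\theta\in L$. Since $N$ is invariant, the estimate for $\bar\lambda$ gives the one for $\lambda$.
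\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:approx}]
Put $r(L)=r_0/100$. Passing to an ergodic component, we may assume that $\lambda$ is ergodic. Write $\lambda=\int\delta_z\times\lambda_z\,d\mu(z)$, and let $\lambda_2=\int\lambda_z\times\lambda_z\,d\mu(z)$. This is an $(h_1\times h_1)$-invariant measure on $M\times M$, and $\int d(x,y)\,d\lambda_2<r_0/50$. By Markov's inequality and Corollary \ref{cor:isolated}, $\lambda_2(N)>\frac12$.

Define finite measures on $\R$ by $\chi_{z,x}(F)=\lambda_z\{h_ax:a\in F\}$. The function $(z,x)\mapsto\chi_{z,x}$ is invariant under $S\times h_1$, so it is $\lambda$-almost everywhere equal to a fixed measure $\chi$. We have $\chi(\R)\ge\lambda_2(N)>\frac12$.

For almost every $(z,x)$, the equality $\chi_{z,y}=\chi$ holds for $\lambda_z$-almost every $y$, and hence for $y=h_ax$ with $\chi$-almost every $a$. But $\chi_{z,h_ax}(F)=\chi(F+a)$. A nonzero finite measure on $\R$ is not invariant under a nonzero translation, so $\chi$ is concentrated at $0$. Thus $\lambda_z\{x\}>\frac12$ for $\lambda$-almost every $(z,x)$. It follows that almost every $\lambda_z$ is a point mass, and $\lambda$ is the graph of a factor map.
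\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:factor}]
We first outline the argument. As in \cite{Ra82}, a factor map $\psi:\X_{\theta'}\to\X_\theta$ can be adjusted so that it commutes with the geodesic flow. Pushing two nearby points forward by that flow produces two very long horocyclic arcs which shadow each other. By Lemma \ref{lem:main} their images must do the same, and this makes $\psi$ continuous. It is then a covering map, and so it respects the lengths of closed orbits.

We begin with a consequence of Corollary \ref{cor:isolated}. If $\psi_1,\psi_2$ are factor maps and $d(\psi_1,\psi_2)<r_0$ on a set of measure greater than $\frac1{10}$, then
\begin{equation}\label{eq:close}
\psi_2=h_a\psi_1\ \text{ a.e., for a constant }|a|\le1 .
\end{equation}
Indeed $\psi_2x'=h_{a(x')}\psi_1x'$ with $|a(x')|\le1$ on a set of positive measure, and both this set and the function $a$ are invariant under $h'_1$.

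\begin{description}
\item[The horocycle flow] The maps $\psi_s=h_{-s}\psi h'_s$ are factor maps, and $\psi_s\to\psi$ in measure as $s\to0$. By \eqref{eq:close}, $\psi_s=h_{a(s)}\psi$ for small $s$, and by composition this holds for all $s$. The function $a$ is additive and bounded near $0$, and $a(1)=0$. So $a=0$, and $\psi h_s'=h_s\psi$ for all $s$.

\item[The geodesic flow] By \eqref{eq:comm} the maps $g_{-t}\psi g'_t$ are now factor maps too. As before, $g_{-t}\psi g_t'=h_{a(t)}\psi$ for all $t$, where this time
\[
a(t_1+t_2)=a(t_2)+e^{-t_2}a(t_1).
\]
The symmetry of the left side gives $a(t)=a_*(1-e^{-t})$ for some $a_*$. After replacing $\psi$ by $h_{a_*}\psi$ we have $\psi g'_t=g_t\psi$ as well. Changing $\psi$ on a null set, we may assume that both relations hold for all times at all points of a conull set $M'_0$ which is invariant under $g'$ and $h'$ \cite[Proposition B.5]{Zi}.

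\item[Continuity] Choose a compact set $K\subseteq M'$ with $m'(K)>0.999$ on which $\psi$ is continuous. By the ergodic theorem there is $T_1$ such that the set
\[
G=\bigl\{x':\ |\{s\in[-T,T]:h'_sx'\notin K\}|\le T/100\ \text{ for all }T\ge T_1\bigr\}
\]
has measure greater than $\frac12$. Let $M'_1$ be the conull set of points of $M'_0$ whose forward $g'$-orbit visits $G$ with frequency $m'(G)$. We claim that $\psi$ is uniformly continuous on $M'_1$.

Let $0<l<1$. Take the constants of Lemma \ref{lem:main} for the metric $\theta$ and the exponent $\kappa=\alpha'$. Choose $\varepsilon\le\min(l,\varepsilon_0)$ with $C(1+l^{-2})\varepsilon^\eta<\frac14$. Let $\omega>0$ be small in terms of $l$ and $\varepsilon$, and let $x',y'\in M_1'$ satisfy
\[
y'=h'_ag'_bk'_wx',\qquad|a|,|b|,|w|\le\omega .
\]
There is $t\ge0$ such that $T=le^t\geq T_1$ and both $x'_t=g'_tx'$ and $y'_t=g'_ty'$ lie in $G$. We have $y'_t=h'_{ae^t}g'_bk'_{we^{-t}}x'_t$. Let $\sigma,\tau,v$ be the functions associated with $x'_t$ and $we^{-t}$, and put $\zeta(s)=e^b\sigma(s)-ae^t$ for $0\le s\le T$. By \eqref{eq:shear},
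\[
h'_{\zeta(s)}y'_t=g'_{b+\tau(s)}k'_{v(s)}h'_sx'_t .
\]
Since $|we^{-t}s|\le\omega$, the distance between $h'_{\zeta(s)}y'_t$ and $h'_sx'_t$ tends to $0$ with $\omega$, uniformly in $s$ and $t$. For small $\omega$ we have $\frac12\le\dot\zeta\le\frac32$ and $|\zeta|\le2T$. By \eqref{eq:holder}, $\zeta$ satisfies the hypothesis of Lemma \ref{lem:main} with $Q=e^t/(C'\omega)$, where $C'$ depends only on $\theta'$.

By the definition of $G$, both $h'_sx'_t$ and $h'_{\zeta(s)}y'_t$ lie in $K$ for a set of $s\in[0,T]$ of measure at least $0.95\,T$. If $\omega$ is small then, by uniform continuity on $K$, for each such $s$ we can write
\begin{equation}\label{eq:image}
h_{\zeta(s)}g_t\psi y'=h_{a_1}g_{b_1}k_{u_1}h_sg_t\psi x',\qquad|a_1|,|b_1|,|u_1|\le\varepsilon .
\end{equation}
Apply Lemma \ref{lem:main} with $\rho=le^{-t}$. The times with $|u_1|>\rho$ have measure at most
\[
CT(1+l^{-2})\bigl(\varepsilon^\eta+(C'\omega/l)^{\kappa/\beta}\bigr),
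\]
which is less than $T/2$ for small $\omega$. So \eqref{eq:image} holds for some $s\in[0,T]$ with $|u_1|\le le^{-t}$. Applying $g_{-t}$ we obtain
\[
\psi y'=h_{(a_1-\zeta(s))e^{-t}}\,g_{b_1}\,k_{u_1e^t}\,h_{se^{-t}}\,\psi x' ,
\]
and all four parameters are at most $3l$ in absolute value. As $l$ was arbitrary, the claim follows.

Since $m'$ has full support, $\psi$ agrees almost everywhere with a continuous map $M'\to M$ which intertwines both pairs of flows. From now on $\psi$ denotes this map.

\item[Local injectivity] If $w$ is small, the forward geodesics of $\psi k'_wx'$ and $\psi x'$ remain close and are asymptotic. Hence $\psi k'_wx'=k_u\psi x'$, where $u\to0$ uniformly as $w\to0$.

Suppose that $\psi(h'_ag'_bk'_wx')=\psi x'$ with $a,b,w$ small. Then $h_ag_bk_u\psi x'=\psi x'$, so $a=b=u=0$ by Lemma \ref{lem:local}(2). In particular $\psi k'_wx'=\psi x'$. Apply $\psi$ to the identity \eqref{eq:slide} for $x'$ and $w$, at a fixed small $s\ne0$. With $y=h_s\psi x'$ we get
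\[
h_{\sigma(s)-s}\,y=g_{\tau(s)}k_{u_1}y
\]
for some small $u_1$. Lemma \ref{lem:local}(2) gives $\tau(s)=0$, and then \eqref{eq:holder} gives $w=0$. Thus $\psi$ is locally injective. By invariance of domain it is a local homeomorphism of closed connected $3$-manifolds, that is, a finite covering.

\item[Lengths and orientation] The homomorphism $\psi_*:\pi_1M'\to\pi_1M$ is injective and its image has finite index. The class of the fibre generates the centre of $\pi_1M$, and the quotient by the centre is $\Gamma$; likewise for $M'$. Subgroups of finite index in $\Gamma$ have trivial centralizer, so $\psi_*$ maps the centre into the centre. The preimage of the centre is central, by injectivity. Therefore $\psi_*$ induces an injection $\varphi:\Gamma'\to\Gamma$ whose image has finite index.

The closed geodesic in the class of $\gamma\in\Gamma'$ is mapped, with its time parameter, to a closed geodesic in the class of $\varphi\gamma$. Hence $\ell_\theta(\varphi\gamma)=\ell_{\theta'}(\gamma)$.

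Finally, $\psi$ lifts to a $\varphi$-equivariant map $\widetilde\psi$ between the unit tangent bundles of the universal covers. This map sends geodesics to geodesics, so the boundary homeomorphism induced by $\varphi$ sends $w^+$ to $(\widetilde\psi w)^+$. As $s$ increases, both $(h'_sw)^+$ and $(h_s\widetilde\psi w)^+$ turn counterclockwise. So $\varphi$ preserves orientation.
\end{description}
The theorem is proved.
\end{proof}

\section{Applications to finite observation}

We now build the scheme. The observer lists all possible local decodings of the symbols as tangent directions, and uses the first decoding whose output is close on average to a true horocycle orbit of some metric. Taking the first hypothesis that fits is a standard device in testing; see \cite{DP}. The passage from orbit fitting to joinings is closely related to \cite{OW90}, and especially to the work of McGoff and Nobel \cite{MN}.

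\begin{prop}\label{pro:scheme}
Let $P$ be a nonempty set of genera. There is a scheme $(s_n)$, whose values are surfaces with genus in $P$, with the following property. Let $(x_n)$ arise from the horocycle map of a surface $(\Sigma_*,\theta_*)$ with genus in $P$. Then almost surely the sequence $s_n(x_1\ldots x_n)$ is precompact in $\Mod$, and each of its limit points is covered by $(\Sigma_*,\theta_*)$.
\end{prop}

\begin{proof}
Fix one smooth surface $\Sigma$ of each genus in $P$, and a countable dense subset of its bundle $M$. A \emph{decoder} is a function $f:\N^{2q+1}\to M$, for some $q$, which takes values in this dense set and is constant outside a finite set. We regard $f$ as a function of the coordinates $x_{-q},\ldots,x_q$ of a two-sided sequence $x$, and write $S$ for the shift.

There are countably many triples consisting of a surface $\Sigma$, a nonempty set $L_i(\Sigma)$ and a decoder for $\Sigma$. List them as $(\Sigma_j,L^j,f_j)$, $j\ge1$. Say that $j$ \emph{fits} $x_1\ldots x_n$ if there are a smooth $\theta\in L^j$ and a point $y$ such that
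\begin{equation}\label{eq:fit}
\frac1n\sum_{q_j<i\le n-q_j}d\bigl(f_j(S^ix),\,h^\theta_iy\bigr)<\frac{r(L^j)}2 ,
\end{equation}
where $r(L^j)$ is given by Theorem \ref{thm:approx}. Let $j(n)$ be the least $j\le n$ that fits, choose $\theta_n,y_n$ satisfying \eqref{eq:fit} for it, and put $s_n=\theta_n$. If no such $j$ exists, let $s_n$ be a fixed surface.

Let $\mu$ be the law of the process, a measure on $A^{\mathbb Z}$ for some finite $A\subset\N$. There is an isomorphism $F:(A^{\mathbb Z},\mu,S)\to\X_{\theta_*}$, and $F$ can be approximated in mean by decoders. So there is $j_*$ with $\theta_*\in L^{j_*}$ and
\[
\int d(f_{j_*},F)\,d\mu<r(L^{j_*})/2 .
\]
By the ergodic theorem, for almost every $x$ the index $j_*$ fits for all large $n$, with $\theta=\theta_*$ and $y=F(x)$. Fix such an $x$ which is also generic for $\mu$. Then $j(n)\le j_*$ for all large $n$.

Any subsequence of the integers has a further subsequence along which $j(n)=j$ is constant, $\theta_n\to\theta\in L^j$, and the measures
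\[
\frac1n\sum_{i=1}^n\delta_{(S^ix,\ h_i^{\theta_n}y_n)}
\]
converge to a limit $\lambda$. Since $h_1^{\theta_n}\to h_1^\theta$ uniformly, $\lambda$ is invariant under $S\times h_1^\theta$. Its first marginal is $\mu$, and by unique ergodicity its second marginal is the measure of $\X_\theta$. By \eqref{eq:fit},
\[
\int d(f_j(z),y)\,d\lambda(z,y)\le r(L^j)/2 .
\]
Theorem \ref{thm:approx} now shows that $\X_\theta$ is a factor of $\X_{\theta_*}$. By Theorem \ref{thm:factor} we may regard $\Gamma_*=\pi_1\Sigma_*$ as a subgroup of finite index in $\Gamma_j=\pi_1\Sigma_j$, on which $\ell_\theta=\ell_{\theta_*}$.

The metric $\theta$ need not be smooth, so one more step is required. Let $\Lambda$ be the normal core of $\Gamma_*$ in $\Gamma_j$. Conjugation by $\Gamma_j$ preserves $\ell_\theta$, so Lemma \ref{lem:extend} applies to $\theta_*$ and $\Lambda$. It gives an isometric action of $\Gamma_j$ on the universal cover of $\Sigma_*$. This action extends that of $\Gamma_*$, because an isometry normalizing $\Lambda$ is determined by the automorphism it induces. The quotient is a smooth surface $(\Sigma_j,\theta_1)$ covered by $(\Sigma_*,\theta_*)$. We have $\ell_{\theta_1}=\ell_\theta$ on $\Lambda$, and hence on $\Gamma_j$. Since $\ell_{\theta_n}/\ell_\theta\to1$ uniformly, $\theta_n\to\theta_1$ in $\Mod$ along the subsequence.
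\end{proof}

\begin{proof}[Proof of Theorem A]
A cover between two surfaces of the same genus has degree one, by the Euler characteristic. So Theorem C(2) shows that the point of $\Mod_p$ is a complete invariant. For the same reason, the scheme of Proposition \ref{pro:scheme} with $P=\{p\}$ almost surely has the true surface as its only limit point.
\end{proof}

For Theorem B we need a continuous function on $\Mod$ which separates commensurability classes. Its existence depends on the following finiteness statement.

\begin{lem}\label{lem:degree}
For each $p$ there is $n(p)$ such that any two commensurable surfaces of genus at most $p$ have a common cover of degree at most $n(p)$ over each.
\end{lem}

\begin{proof}
Realize the two fundamental groups as commensurable groups of isometries of the common universal cover. If the curvature is not constant, the full isometry group of this cover is discrete \cite{Eb}. If the curvature is constant and the groups are not arithmetic, their commensurator is discrete \cite{Mg}. In either case both groups lie in one discrete group of orientation preserving isometries. Its quotient is a closed oriented orbifold whose Euler characteristic is negative, and hence at most $-1/42$. So both groups have index at most $84(p-1)$ in it, and their intersection has at most this index in each of them. There remain the arithmetic surfaces, of which only finitely many have genus at most $p$ \cite{Bo}.
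\end{proof}

\begin{lem}\label{lem:J}
There is a continuous $J:\Mod\to[0,1]^{\N}$ whose level sets are the commensurability classes.
\end{lem}

\begin{proof}
We first prove the following. \emph{If $\theta_n\to\theta$ in $\Mod$, and $\theta_n'$ is commensurable with $\theta_n$ and has bounded genus, then a subsequence of $\theta'_n$ converges to a surface commensurable with $\theta$.}

Mark the surfaces $\theta_n$ by one group $\Gamma$, so that $\ell_{\theta_n}/\ell_\theta\to1$ uniformly. By Lemma \ref{lem:degree}, after passing to normal cores, there are common covers of bounded degree which are regular over $\theta'_n$. Since $\Gamma$ has finitely many subgroups of each index, we may assume that all these covers correspond to one subgroup $\Lambda\le\Gamma$.

Conjugation identifies the fundamental group $\Gamma'_n$ of $\theta_n'$ with a group of automorphisms of $\Lambda$ containing the inner ones. These automorphisms preserve $\ell_{\theta_n}|_\Lambda$, so they distort $\ell_\theta|_\Lambda$ by a bounded factor. Their outer classes therefore lie in a fixed finite set, and we may assume that $\Gamma_n'=\Gamma'$ does not depend on $n$. In the limit, $\Gamma'$ preserves $\ell_\theta|_\Lambda$. Lemma \ref{lem:extend} gives a surface $\theta'$ with fundamental group $\Gamma'$, commensurable with $\theta$. Now $\ell_{\theta'_n}/\ell_{\theta'}\to1$ uniformly on $\Lambda$, and so on $\Gamma'$. This proves the assertion.

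Let $Y_p$ be the quotient of $\Mod_2\sqcup\cdots\sqcup\Mod_p$ by commensurability. The assertion shows that the quotient map is closed and has compact fibres. The image of a separable metrizable space under such a map is separable and metrizable \cite[Theorems 3.7.19 and 4.4.15]{En}. Since the quotient maps are closed, $Y_p$ is a closed subspace of $Y_{p+1}$. For each $p$ choose countably many continuous functions $Y_p\to[0,1]$ which separate points, and extend them successively to $Y_{p+1},Y_{p+2},\ldots$ by Tietze's theorem. Take all the resulting functions as the coordinates of $J$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $J$ be as in Lemma \ref{lem:J}. It is an isomorphism invariant by Theorem C(2). Let $(s_n)$ be the scheme of Proposition \ref{pro:scheme} for the set of all genera. Almost surely its values are precompact and all their limit points are commensurable with the true surface. So the scheme $(J\circ s_n)$ converges almost surely to the correct value.

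Conversely, the horocycle map of a common cover of two surfaces is a zero entropy extension of both horocycle maps. By Theorem \ref{thm:GH}, every finitely observable invariant is constant on commensurability classes.
\end{proof}

\section{Remarks and problems}

The scheme tolerates a certain amount of noise. The proof of Proposition \ref{pro:scheme} uses only two facts about the observed system: that $\X_{\theta_*}$ is a factor of it, and that each of its zero entropy factors is a factor of $\X_{\theta_*}$. So the same schemes recover the surface, or its commensurability class, from any finite generator of the product of $\X_{\theta_*}$ with a Bernoulli shift.

It is instructive to compare Lemma \ref{lem:J} with the situation for rotations, where the analogue of commensurability has dense classes. Let $J$ be a finitely observable invariant of irrational rotations, with scheme $(s_n)$, and let $\phi$ be a bounded continuous real function on its range space. Use the partition of the circle into two halves. The expectation of $\phi(s_n)$ is a continuous function of the angle $\alpha$, and it converges to $\phi(J(\alpha))$ at every irrational $\alpha$. By Baire's theorem the limit has a point of continuity in the space of irrationals. By Theorem \ref{thm:GH} it is invariant under rational translations, so it is constant. Hence $J$ is constant, which removes the exceptional null set from the result on rotations in \cite{GH}. In both families, then, what can be observed is decided by the topology of the relation ``to have a common finite extension''.

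Our proof gives no rate of convergence, and it uses the Margulis parametrization in an essential way. We end with two questions.

\begin{problem}
Does Theorem A remain true when the horocycles are parametrized by arc length?
\end{problem}

\begin{problem}
Is there a set of interval exchange transformations of genus at least two, of full Lebesgue measure, which has a complete finitely observable invariant?
\end{problem}

\end{document}
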